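\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On decompositions of graphs into paths of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is a long-standing problem whether every $3$-edge-connected graph of size divisible by~$3$ can be decomposed into paths of length~$3$. We show that the answer is negative, even for $3$-connected graphs of maximum degree~$4$ and arbitrarily large girth. We also prove that edge-connectivity~$8$ suffices, where Thomassen's theorem requires~$171$. For this, we first find a decomposition into paths and triangles, and then absorb the triangles.
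\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple; we say \emph{multigraph} when parallel edges are allowed. The \emph{size} of a graph is its number of edges, and a \emph{$k$-path} is a path of size~$k$. A \emph{decomposition} of a graph $G$ is a family of subgraphs whose edge sets partition $E(G)$. If all of them are $3$-paths, we call it a \emph{$3$-path decomposition}.

A cubic graph has a $3$-path decomposition if and only if it has a perfect matching (Kotzig~\cite{Kot}, Bouchet and Fouquet~\cite{BF}). By Petersen's theorem~\cite{Pet}, this covers all $2$-edge-connected cubic graphs. In 1985, J\"unger, Reinelt and Pulleyblank~\cite{JRP} proved that every $2$-edge-connected graph of size divisible by~$3$ decomposes into connected subgraphs of size~$3$, and showed that these subgraphs cannot always be taken to be paths. This leads to the following problem, which Thomassen~\cite{Tho} described as long-standing in 2008.

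\begin{problem}\label{prob:main}
Does every $3$-edge-connected graph of size divisible by~$3$ have a $3$-path decomposition?
\end{problem}

Thomassen~\cite{Tho} proved that edge-connectivity $171$ suffices. This was an early case of the conjecture of Bar\'at and Thomassen~\cite{BT} that, for each tree $T$, every graph of large edge-connectivity and size divisible by $|E(T)|$ decomposes into copies of~$T$. The conjecture was proved for all paths by Botler, Mota, Oshiro and Wakabayashi~\cite{BMOW}, and in full by Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT}. Hasanvand~\cite{Has} obtained much better general bounds. To our knowledge, the constants that later work gives for the $3$-path are well above the one proved here.

The evidence on Problem~\ref{prob:main} has been positive. Besides the cubic case, it has an affirmative answer for $4$-regular graphs (Heinrich, Liu and Yu~\cite{HLY}) and for graphs of sufficiently large minimum degree (Klimo\v{s}ov\'a and Thomass\'e~\cite{KT}). Bar\'at and Gerbner~\cite{BG}, in their discussion of lower bounds, give a $3$-edge-connected obstruction for the $4$-path, but list only the $2$-edge-connected one of~\cite{JRP} for the $3$-path.

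\subsubsection*{Contributions}

Our first result settles Problem~\ref{prob:main}.

\begin{theorem}\label{thm:no}
For every integer $g\ge 3$, there are infinitely many $3$-connected graphs of maximum degree~$4$, girth at least~$g$ and size divisible by~$3$ that have no $3$-path decomposition. Moreover, there is a constant $c_g>0$ such that, in each of these graphs $G$, every family of edge-disjoint $3$-paths leaves at least $c_g|E(G)|$ edges uncovered.
\end{theorem}

The maximum degree is best possible, in view of the cubic case. The same construction gives a counterexample on $85$ vertices, only three of which have degree~$4$. Our second result goes in the opposite direction.

\begin{theorem}\label{thm:yes}
Every $8$-edge-connected graph of size divisible by~$3$ has a $3$-path decomposition.
\end{theorem}

\begin{corollary}\label{cor:k}
Let $k$ be the least integer such that every $k$-edge-connected graph of size divisible by~$3$ has a $3$-path decomposition. Then $4\le k\le 8$.
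\end{corollary}

We borrow our strategy from Jim\'enez and Wakabayashi~\cite{JW}, who used it for Gallai's conjecture in sparse triangle-free graphs. They first allow cycles in a decomposition with length constraints. Then they turn a cycle and a path that meets it into two paths of admissible lengths, which can fail only when the cycle hangs at an end of the path. We allow triangles, and we make sure in advance that each of them meets another element away from its ends. Their proof that certain graphs admit no decomposition examines the paths that must end at odd vertices. Our proof of Theorem~\ref{thm:no} starts from the same constraint, in graphs with so many odd vertices that almost no path can end anywhere else.

\subsubsection*{Organization of the paper}

Section~\ref{sec:blockers} introduces blockers, the graphs from which the counterexamples are assembled. In Section~\ref{sec:proofs} we prove Theorem~\ref{thm:no} and reduce Theorem~\ref{thm:yes} to three facts about labellings of half-edges. These facts are proved in Section~\ref{sec:labellings}. We close with some remarks in Section~\ref{sec:remarks}.

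\section{Blockers}\label{sec:blockers}

Let $G_1$ and $G_2$ be disjoint graphs and, for $i\in\{1,2\}$, let $u_i$ be a vertex of degree~$3$ in $G_i$. Fix a bijection between the edges at $u_1$ and the edges at $u_2$. To \emph{glue} $G_1$ and $G_2$ at $u_1$ and $u_2$ is to delete these two vertices and to add an edge $y_1y_2$ for each pair of corresponding edges $u_1y_1$ and $u_2y_2$. The three added edges are the \emph{joining edges}. Contracting $G_2-u_2$ to one vertex gives back~$G_1$.

\begin{observation}\label{obs:glue}
Let $G$ be obtained by gluing $G_1$ and $G_2$ at $u_1$ and $u_2$.
\begin{itemize}
\item[(i)] If $G_1$ and $G_2$ are $3$-connected, then so is $G$.
\item[(ii)] If a $2$-factor $F$ of $G$ contains a joining edge, then it contains exactly two, and they lie on the same cycle of $F$. Contracting $G_2-u_2$ turns $F$ into a $2$-factor of $G_1$, and turns that cycle into the cycle through~$u_1$.
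\end{itemize}
\end{observation}

\begin{proof}
For (i), delete two vertices of $G$. If both lie on one side, say in $G_1-u_1$, then the connected graph $G_2-u_2$ plays the role of $u_1$. If one lies on each side, then both sides stay connected and some joining edge survives. Item (ii) holds because every cycle contains an even number of joining edges.
\end{proof}

\begin{definition}[Blockers]
A \emph{blocker} is a $3$-connected graph $J$ with two distinguished vertices, the \emph{hub} $h$ and the \emph{root} $z$, such that:
\begin{itemize}
\item $h$ has degree~$4$ and every other vertex has degree~$3$;
\item no $2$-factor of $J$ has a cycle containing both $h$ and~$z$.
\end{itemize}
\end{definition}

We obtain blockers from the Petersen graph $P$. Gluing copies of $P$ is a classical way to restrict the cycles of a $3$-connected cubic graph; see Bondy and Simonovits~\cite{BS}. We take as vertices of $P$ the $2$-element subsets of $\{1,\dots,5\}$, two of them being adjacent when they are disjoint. Let
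\[
u=\{1,2\},\qquad v=\{1,3\},\qquad x=\{4,5\}.
\]
Let $e$ be the edge from $u$ to $\{3,4\}$, and let $f$ be the edge from $v$ to $\{2,4\}$.

\begin{observation}\label{obs:petersen}
If a cycle in a $2$-factor of $P$ contains $u$ and $v$, then it contains both $ux$ and $xv$, and it does not contain both $e$ and~$f$.
\end{observation}

\begin{proof}
The graph $P$ has girth~$5$ and is not Hamiltonian, so the cycle has length~$5$. The vertices $u$ and $v$ are non-adjacent, so they have a common neighbour on the cycle, and $x$ is their only common neighbour. Two disjoint edges of a $5$-cycle are joined by an edge, whereas $e$ and $f$ are disjoint and no edge of $P$ joins them.
\end{proof}

\begin{proposition}\label{prop:blocker}
There is a blocker $J_0$ on $29$ vertices.
\end{proposition}

\begin{proof}
Let $W$ be the wheel with four spokes, with centre $h$. Let $P_1,P_2,P_3$ be copies of $P$; we use the subscript $i$ for the vertices and edges of $P_i$. We glue
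\begin{itemize}
\item $W$ and $P_1$ at a rim vertex and $u_1$, with any bijection;
\item $P_1$ and $P_2$ at $v_1$ and $u_2$, so that $x_1v_1$ corresponds to $e_2$;
\item $P_2$ and $P_3$ at $v_2$ and $u_3$, so that $f_2$ corresponds to $u_3x_3$.
\end{itemize}
Call the result $J_0$, and let $z=v_3$. This graph has $4+8+8+9=29$ vertices and the required degrees. It is $3$-connected by Observation~\ref{obs:glue}(i).

Suppose that a cycle $Z$ in a $2$-factor of $J_0$ contains $h$ and $z$. Then $Z$ uses joining edges of all three gluings. By Observation~\ref{obs:glue}(ii), for each $i$ it yields a cycle $Z_i$ through $u_i$ and $v_i$ in a $2$-factor of $P_i$. By Observation~\ref{obs:petersen}, $Z_1$ contains $x_1v_1$ and $Z_3$ contains $u_3x_3$. Hence $Z_2$ contains both $e_2$ and $f_2$, which contradicts the same observation.
\end{proof}

To control the girth, we fix for each $g$ a $3$-connected bipartite cubic graph $B_g$ of girth at least~$g$, and a vertex $b$ of $B_g$. Such graphs are well known to exist. For instance, take a component of the bipartite double cover of a cubic Cayley graph of large girth; a connected vertex-transitive cubic graph is $3$-connected~\cite{Wat}. Let $J_g$ be obtained from $J_0$ by gluing a copy of $B_g$, at $b$, to every vertex other than $h$ and~$z$.

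\begin{proposition}\label{prop:girth}
The graph $J_g$ is a blocker with hub $h$ and root~$z$.
\end{proposition}

\begin{proof}
It has the required degrees, and it is $3$-connected by Observation~\ref{obs:glue}(i). In a copy of $B_g-b$, one colour class has one vertex more than the other, and the three joining edges are attached to the larger class. Counting degrees in the two classes shows that every $2$-factor of $J_g$ contains exactly two of these edges. By Observation~\ref{obs:glue}(ii), contracting all copies turns a $2$-factor of $J_g$ into a $2$-factor of $J_0$. A cycle through $h$ and $z$ would remain a cycle through $h$ and $z$, so there is none.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

In a $3$-path $y_0y_1y_2y_3$, we call $y_0$ and $y_3$ the \emph{ends}, $y_1$ and $y_2$ the \emph{inner vertices}, and $y_0y_1$ and $y_2y_3$ the \emph{outer edges}.

\subsection{Graphs built from blockers have no 3-path decomposition}

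\begin{proposition}\label{prop:count}
Let $K$ be a $3$-connected cubic graph and let $J$ be a blocker. Let $G$ be obtained by gluing a copy of $J$, at its root, to each of $t$ distinct vertices of $K$. Then $G$ is $3$-connected, and its size is divisible by~$3$ if $t$ is. Every family of edge-disjoint $3$-paths in $G$ leaves at least $t/8$ edges uncovered.
\end{proposition}

\begin{proof}
The graph $G$ is $3$-connected by Observation~\ref{obs:glue}(i). It has $t$ vertices of degree~$4$ and, say, $n_3$ vertices of degree~$3$. Its size $m$ satisfies $2m=3n_3+4t$, which gives the assertion on divisibility.

Consider a family of edge-disjoint $3$-paths that leaves $r$ edges uncovered. For a vertex $y$, let $\varepsilon(y)$ be the number of paths with an end at $y$, and let $\rho(y)$ be the number of uncovered edges at $y$. Define the \emph{excess} of $y$ as
\[
\mu(y)=\begin{cases}\varepsilon(y)+3\rho(y)-1 & \text{if $y$ has degree $3$},\\ \varepsilon(y)+3\rho(y) & \text{if $y$ has degree $4$}.\end{cases}
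\]
If $\rho(y)\ge1$, then $\mu(y)\ge2$. If $\rho(y)=0$, then $\varepsilon(y)$ has the parity of the degree of $y$, so $\mu(y)$ is even and non-negative. Thus every excess is either $0$ or at least~$2$. The family has $(m-r)/3$ paths, and therefore
\begin{equation}\label{eq:excess}
\sum_{y\in V(G)}\mu(y)=\frac{2(m-r)}{3}+6r-n_3=\frac{4t+16r}{3}.
\end{equation}

\begin{claim}\label{claim:excess}
Each of the $t$ copies of $J-z$ contains a vertex of positive excess.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:excess}.}
Let $Y$ be the vertex set of a copy, let $h$ be its hub, and suppose that $\mu$ vanishes on $Y$. Then all edges incident with $Y$ are covered. Each vertex of $Y\setminus\{h\}$ is an end of exactly one path and an inner vertex of exactly one path. The hub is an end of no path and an inner vertex of two.

Let $F$ be the set of outer edges that are incident with $Y$, and direct each of them from the inner vertex to the end of its path. In $F$, each vertex of $Y\setminus\{h\}$ has one entering and one leaving edge, while $h$ has two leaving edges and no entering edge. Follow the two directed walks that start at $h$, for as long as they stay in $Y$. No vertex of $Y$ is entered twice, and $h$ is never entered. So these walks are paths that share no vertex of $Y$ other than $h$, and they leave $Y$ through two distinct edges.

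Every vertex of $Y$ has degree~$2$ in $F$, so $F$ contains an even number of the three edges between $Y$ and $V(G)\setminus Y$. Hence it contains only the two just found. Contracting $V(G)\setminus Y$ to the vertex $z$ now turns $F$ into a $2$-factor of $J$, in which the two paths form a cycle through $h$ and $z$. This is impossible in a blocker. \hfill$\Box$

\medskip
By Claim~\ref{claim:excess}, the total excess is at least $2t$. So \eqref{eq:excess} gives $4t+16r\ge 6t$, that is, $r\ge t/8$.
\end{proof}

With $K=K_4$, $J=J_0$ and $t=3$, we obtain a $3$-connected graph with $85$ vertices and $129$ edges that has no $3$-path decomposition. This already answers Problem~\ref{prob:main}.

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $t$ be a positive multiple of~$6$, and let $K$ be the prism on $t$ vertices. Apply Proposition~\ref{prop:count} with $J=J_g$, gluing a blocker to every vertex of $K$. The size of the resulting graph $G$ is $t$ times a constant that depends only on $g$. So it only remains to check the girth.

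The vertices of $G$ outside the copies of $B_g-b$ are the hubs, which are pairwise non-adjacent. Hence every cycle meets some copy. If the cycle lies inside that copy, it has length at least~$g$. Otherwise, it contains two edges that leave the copy and a path in the copy between two distinct neighbours of $b$. That path has length at least $g-2$, so again the cycle has length at least~$g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:yes}}

A \emph{half-edge} at a vertex $v$ is a pair $(v,e)$, where $e$ is an edge incident with $v$. We put labels from $\{-1,0,1\}$ on the half-edges. Labels are added as integers, except where we say that we work modulo~$3$.

\begin{definition}[Labellings]
A \emph{labelling} of a graph $G$ assigns a label to every half-edge so that the two labels of each edge sum to $1$ modulo~$3$. Equivalently, each edge has labels $0$ and $1$, or labels $-1$ and $-1$. A labelling is
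\begin{itemize}
\item \emph{modular} if the labels at each vertex sum to $0$ modulo~$3$;
\item \emph{balanced} if the labels at each vertex sum to~$0$;
\item \emph{full} if every vertex has a half-edge with a non-zero label.
\end{itemize}
\end{definition}

\begin{definition}[Split graph]
Let $\lambda$ be a labelling of $G$. The \emph{split graph} $G_\lambda$ is obtained by replacing each vertex $v$ with two vertices $v^0$ and $v^*$. The half-edges at $v$ with label $0$ go to $v^0$, and the others go to~$v^*$.
\end{definition}

Theorem~\ref{thm:yes} follows at once from the three facts below, since a non-trivial $8$-edge-connected graph has minimum degree at least~$8$. A graph is \emph{bridgeless} if each of its edges lies on a cycle.

\begin{enumerate}
\item[Fact 1.] Every $8$-edge-connected graph $G$ of size divisible by~$3$ has a modular labelling $\lambda$ such that $G_\lambda$ is bridgeless (Lemma~\ref{lem:modular}).
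\item[Fact 2.] Every graph of minimum degree at least~$7$ with such a labelling has a full balanced labelling (Lemma~\ref{lem:balanced}).
\item[Fact 3.] Every graph with a full balanced labelling has a $3$-path decomposition (Lemma~\ref{lem:absorb}).
\end{enumerate}

Corollary~\ref{cor:k} is immediate from Theorems~\ref{thm:no} and~\ref{thm:yes}.

\section{Properties of labellings}\label{sec:labellings}

We use three classical results. The second is a special case of Fleischner's splitting lemma.

\begin{theorem}[Nash-Williams~\cite{NW}, Tutte~\cite{Tut}]\label{thm:trees}
Every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees.
\end{theorem}

\begin{theorem}[Fleischner~\cite{Fle}]\label{thm:split}
Let $s$ be a vertex of degree~$4$ in a $2$-edge-connected multigraph. The edges at $s$ can be divided into two pairs so that replacing $s$ with two vertices, one incident with each pair, gives a $2$-edge-connected multigraph.
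\end{theorem}

\begin{theorem}[Petersen~\cite{Pet}]\label{thm:petersen}
Every bridgeless cubic multigraph has a $2$-factor.
\end{theorem}

\begin{lemma}\label{lem:modular}
Every $8$-edge-connected graph $G$ of size divisible by~$3$ has a modular labelling $\lambda$ such that $G_\lambda$ is bridgeless.
\end{lemma}

\begin{proof}
We may assume that $G$ has more than one vertex. We set aside a spanning tree, label the other edges so that they already make the split graph $2$-edge-connected, and finally use the tree to correct the sums.

\medskip\noindent\emph{Step 1: the tree.}
By Theorem~\ref{thm:trees}, $G$ has four edge-disjoint spanning trees. As Jaeger~\cite{Jae} observed, two such trees contain a connected spanning subgraph with all degrees even: add to the first tree the subforest of the second that has the same odd vertices. So $G$ has two edge-disjoint connected spanning subgraphs $C_1$ and $C_2$ with all degrees even.

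Orient each of $C_1$ and $C_2$ along an Euler tour. Orient the remaining edges so that their in-degree and out-degree differ by at most one at each vertex. Since $G$ has minimum degree at least~$8$, every vertex now has in-degree at least~$4$. The digraph $C_2$ is strongly connected, so it has a spanning tree $T$ directed away from a root. Let $D$ be the digraph formed by the arcs outside $T$. It contains $C_1$, so it is strongly connected. Each vertex is the head of at most one arc of $T$, so every vertex has in-degree at least~$3$ in~$D$.

\medskip\noindent\emph{Step 2: labels outside the tree.}
For each vertex $v$, choose three arcs of $D$ that enter $v$, move their heads to a new vertex $s_v$, and add an arc from $s_v$ to $v$. The resulting digraph is still strongly connected, so its underlying graph is $2$-edge-connected. Each $s_v$ has degree~$4$, and we apply Theorem~\ref{thm:split} to these vertices one after another.

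One of the two vertices that replace $s_v$ is incident with the edge $s_vv$. We contract this edge and rename $v$ as $v^*$. The other one is incident with two of the three chosen arcs, and we call it $v^0$. Contractions preserve $2$-edge-connectivity. So we obtain a $2$-edge-connected graph $R$ with vertex set $\{v^0,v^*:v\in V(G)\}$, whose edges are the arcs of $D$. An arc from $u$ to $v$ joins $u^*$ either to $v^0$ or to $v^*$. In the first case we label it $1$ at $u$ and $0$ at $v$. In the second case we label it $-1$ at both ends.

\medskip\noindent\emph{Step 3: labels on the tree.}
Consider the vertices other than the root of $T$, children before parents. When we reach $v$, the only unlabelled edge at $v$ is the edge to its parent. Choose its label at $v$ so that the labels at $v$ sum to $0$ modulo~$3$, and its other label so that the two labels of the edge sum to $1$ modulo~$3$. In the end, the sum of all labels is congruent to $|E(G)|$, and hence to $0$. So the labels at the root also sum to $0$ modulo~$3$.

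\medskip
We have defined a modular labelling $\lambda$. The graph $G_\lambda$ contains $R$ as a spanning subgraph, so it is $2$-edge-connected.
\end{proof}

The next lemma is modelled on a step in Thomassen's proof~\cite{Tho} (see also~\cite{BG}), which decomposes a $2$-edge-connected bipartite graph whose degrees on one side are divisible by~$3$. That situation corresponds to the labelling that equals $1$ on this side and $0$ on the other.

\begin{lemma}\label{lem:balanced}
Let $G$ be a graph of minimum degree at least~$7$. If $G$ has a modular labelling $\lambda$ such that $G_\lambda$ is bridgeless, then $G$ has a full balanced labelling.
\end{lemma}

\begin{proof}
We expand $G_\lambda$ into a multigraph of maximum degree~$3$, whose vertices we call \emph{nodes}. Each node \emph{belongs} to a vertex of $G$; initially, $v^0$ and $v^*$ belong to $v$. The edges of $G$ and their half-edges are called \emph{original}, and each original half-edge at $v$ always stays at a node that belongs to $v$. The following properties hold for $G_\lambda$, and we maintain them.
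\begin{itemize}
\item[(a)] The multigraph is bridgeless.
\item[(b)] At each node, the labels sum to $0$ modulo~$3$, and they are either all zero or all non-zero.
\item[(c)] Each edge that is not original joins two nodes that belong to the same vertex, and its two labels sum to~$0$.
\end{itemize}
We use two operations on a node $s$. The nodes that they create belong to the same vertex as~$s$.

\medskip\noindent\emph{Operation 1.}
Suppose that $s$ has degree at least~$4$ and that three edges $e_1,e_2,e_3$ have the same label $\tau$ at $s$. Take a cycle through $e_1$. It avoids $e_2$ or $e_3$, say $e_2$. Move the ends of $e_1$ and $e_2$ from $s$ to a new node $p$, and add an edge $ps$ with label $\tau$ at $p$ and label $-\tau$ at $s$. The sum at $p$ is $3\tau$ and the sum at $s$ changes by $-3\tau$, so (b) and (c) hold. Every old cycle remains a cycle, after inserting $ps$ if it contains exactly one of $e_1$ and $e_2$. The cycle that we chose is of this kind, so $ps$ lies on a cycle and (a) holds.

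\medskip\noindent\emph{Operation 2.}
Suppose that $s$ has degree~$4$ and labels $1,1,-1,-1$. Replace $s$ with a cycle $s_1s_2s_3s_4s_1$. Attach one half-edge with label $1$ to each of $s_1$ and $s_3$, and one with label $-1$ to each of $s_2$ and $s_4$. Give the two new half-edges at $s_i$ the label of the old half-edge at $s_i$. Again (a), (b) and (c) hold.

\medskip
Operation~1 lowers the degree of $s$ and creates a node of degree~$3$. Apply it for as long as possible. By (b), every remaining node of degree at least~$4$ has labels $1,1,-1,-1$, and we apply Operation~2 to it. Delete the isolated nodes, and call the result $H$. By (a) and (b), each node of $H$ either has degree~$2$ and labels $\tau,-\tau$, or has degree~$3$ and labels $\tau,\tau,\tau$, for some $\tau\in\{-1,0,1\}$.

\begin{claim}\label{claim:full}
For each vertex $v$ of $G$, some node of degree~$3$ in $H$ carries at least two original half-edges of~$v$.
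\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:full}.}
Since $v$ has degree at least~$7$, three of its half-edges have the same label. They lie at the same node $s$ of $G_\lambda$. If $s$ has degree~$3$, it is the required node. Otherwise, Operation~1 is applied to $s$, and its first application creates the required node. In both cases the node is never modified afterwards. \hfill$\Box$

\medskip
In each component of $H$ that is not a cycle, suppress the nodes of degree~$2$ and apply Theorem~\ref{thm:petersen}. This gives disjoint cycles of $H$ that cover all nodes of degree~$3$. Orient each of them cyclically. For every edge of these cycles, add $1$ to the label at its tail and subtract $1$ from the label at its head, modulo~$3$.

The sum of the two labels of an edge does not change modulo~$3$. Thus the original edges still carry a labelling of $G$. The two labels of any other edge sum to $0$ modulo~$3$, and hence to~$0$. A node of degree~$2$ still has opposite labels. A node of degree~$3$ now has labels $\tau-1,\tau,\tau+1$ modulo~$3$, which are $-1,0,1$ in some order. So the labels at every node sum to~$0$.

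Add these sums over all nodes that belong to a vertex $v$. The edges that are not original contribute $0$, so the original half-edges at $v$ also sum to $0$. Hence the new labelling of $G$ is balanced. The node given by Claim~\ref{claim:full} has only one label $0$, so the labelling is also full.
\end{proof}

It remains to pass from labels to paths. This produces triangles as well, and we remove them by an exchange of the kind used in~\cite{JW}.

\begin{lemma}\label{lem:absorb}
If a graph $G$ has a full balanced labelling, then it has a $3$-path decomposition.
\end{lemma}

\begin{proof}
At each vertex, match the half-edges labelled $-1$ with those labelled $1$. An edge $y_1y_2$ with labels $-1,-1$ is then extended to a trail $y_0y_1y_2y_3$ by the two edges matched with it. Every other edge has exactly one label $1$, so these trails decompose $G$. As $G$ is simple, each trail is a $3$-path or, if $y_0=y_3$, a triangle. For a triangle, too, we call $y_1$ and $y_2$ the \emph{inner vertices}, and we call $y_0=y_3$ the \emph{end}. The labelling is full and balanced, so every vertex has a label $-1$, and is therefore an inner vertex of some element. In particular, the decomposition has the following property:
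\begin{equation}\label{eq:host}
\text{the end of each triangle $C$ is an inner vertex of another element $\varphi(C)$.}
\end{equation}
Among all decompositions into $3$-paths and triangles with designated ends that satisfy~\eqref{eq:host}, take one with the fewest triangles. Suppose that it has a triangle.

We first describe the exchange. Let $C$ be a triangle with end $c$ and inner vertices $a$ and $b$, and write $\varphi(C)=wcxy$. The elements are edge-disjoint, so $w,x\notin\{a,b\}$. If $y\ne b$, then
\[
wcab\qquad\text{and}\qquad yxcb
\]
are $3$-paths that decompose $C\cup\varphi(C)$, and their inner vertices are $c$, $x$ and $a$. If $y=b$, we do the same with $a$ and $b$ interchanged. Thus the exchange is always possible, and both inner vertices of $\varphi(C)$ are inner vertices of the new paths. If $\varphi(C)$ is a triangle, then $y=w\notin\{a,b\}$. In that case we may also choose which of $a$ and $b$ remains an inner vertex.

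\medskip\noindent\emph{Case 1.} Some triangle $C$ is not in the image of $\varphi$.

Exchange $C$ with $\varphi(C)$. No triangle relies on $C$ in~\eqref{eq:host}, and the inner vertices of $\varphi(C)$ remain inner vertices. So \eqref{eq:host} still holds.

\medskip\noindent\emph{Case 2.} Every triangle is in the image of $\varphi$.

Then $\varphi$ is a permutation of the set of triangles. Take any triangle $C$, and let $C'$ be the unique triangle with $\varphi(C')=C$. The end of $C'$ is an inner vertex of $C$. Since $\varphi(C)$ is a triangle, we can exchange $C$ with $\varphi(C)$ so that this vertex remains an inner vertex. Again \eqref{eq:host} still holds.

\medskip
In both cases the number of triangles decreases, a contradiction. Hence all elements are $3$-paths.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have not determined the constant $k$ of Corollary~\ref{cor:k}. Our construction relies on edge cuts of size~$3$ and on an abundance of vertices of degree~$3$, and we know of no $4$-edge-connected obstruction. On the other side, the proof of Theorem~\ref{thm:yes} only needs minimum degree at least~$8$ and two edge-disjoint spanning closed trails. Lemmas~\ref{lem:balanced} and~\ref{lem:absorb} make no assumption on the connectivity of $G$, so they may be useful in lowering the bound. A natural target is the conjecture in~\cite{BG} which, for the $3$-path, says that three edge-disjoint spanning trees suffice. It would give $k\le 6$.

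Together with Problem~\ref{prob:main}, Thomassen~\cite{Tho} records the question of whether $2$-edge-connectivity suffices for planar triangle-free graphs. We leave this question open. Our blockers use two edges of the Petersen graph that never lie on the same cycle of a $2$-factor, and Diwan~\cite{Diw} has conjectured that no such pair exists in a $2$-edge-connected planar cubic graph.

\begin{thebibliography}{99}

\bibitem{BG} J.~Bar\'at and D.~Gerbner. Edge-decomposition of graphs into copies of a tree with four edges. \emph{Electron. J. Combin.} 21(1) (2014), P1.55. arXiv:1203.1671.

\bibitem{BT} J.~Bar\'at and C.~Thomassen. Claw-decompositions and Tutte-orientations. \emph{J. Graph Theory} 52 (2006), 135--146.

\bibitem{BHLMT} J.~Bensmail, A.~Harutyunyan, T.-N.~Le, M.~Merker and S.~Thomass\'e. A proof of the Bar\'at--Thomassen conjecture. \emph{J. Combin. Theory Ser. B} 124 (2017), 39--55.

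\bibitem{BS} J.~A.~Bondy and M.~Simonovits. Longest cycles in 3-connected 3-regular graphs. \emph{Canad. J. Math.} 32 (1980), 987--992.

\bibitem{BMOW} F.~Botler, G.~O.~Mota, M.~T.~I.~Oshiro and Y.~Wakabayashi. Decomposing highly edge-connected graphs into paths of any given length. \emph{J. Combin. Theory Ser. B} 122 (2017), 508--542.

\bibitem{BF} A.~Bouchet and J.-L.~Fouquet. Trois types de d\'ecompositions d'un graphe en cha\^{\i}nes. \emph{Ann. Discrete Math.} 17 (1983), 131--141.

\bibitem{Diw} A.~Diwan. Chords of 2-factors in planar cubic bridgeless graphs. arXiv:2110.12584 (2021).

\bibitem{Fle} H.~Fleischner. Eine gemeinsame Basis f\"ur die Theorie der Eulerschen Graphen und den Satz von Petersen. \emph{Monatsh. Math.} 81 (1976), 267--278.

\bibitem{Has} M.~Hasanvand. Edge-decompositions of $O(m)$-edge-connected graphs into isomorphic copies of a fixed tree of size $m$. arXiv:2205.10871 (2022).

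\bibitem{HLY} K.~Heinrich, J.~Liu and M.~Yu. $P_4$-decompositions of regular graphs. \emph{J. Graph Theory} 31 (1999), 135--143.

\bibitem{Jae} F.~Jaeger. A note on sub-Eulerian graphs. \emph{J. Graph Theory} 3 (1979), 91--93.

\bibitem{JW} A.~Jim\'enez and Y.~Wakabayashi. On path-cycle decompositions of triangle-free graphs. \emph{Discrete Math. Theor. Comput. Sci.} 19(3) (2017), \#7.

\bibitem{JRP} M.~J\"unger, G.~Reinelt and W.~R.~Pulleyblank. On partitioning the edges of graphs into connected subgraphs. \emph{J. Graph Theory} 9 (1985), 539--549.

\bibitem{KT} T.~Klimo\v{s}ov\'a and S.~Thomass\'e. Edge-partitioning 3-edge-connected graphs into paths. arXiv:1907.11600 (2019).

\bibitem{Kot} A.~Kotzig. From the theory of finite regular graphs of degree three and four (in Slovak). \emph{\v{C}asopis P\v{e}st. Mat.} 82 (1957), 76--92.

\bibitem{NW} C.~St.~J.~A.~Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.} 36 (1961), 445--450.

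\bibitem{Pet} J.~Petersen. Die Theorie der regul\"aren graphs. \emph{Acta Math.} 15 (1891), 193--220.

\bibitem{Tho} C.~Thomassen. Decompositions of highly connected graphs into paths of length 3. \emph{J. Graph Theory} 58 (2008), 286--292.

\bibitem{Tut} W.~T.~Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.} 36 (1961), 221--230.

\bibitem{Wat} M.~E.~Watkins. Connectivity of transitive graphs. \emph{J. Combin. Theory} 8 (1970), 23--29.

\end{thebibliography}

\end{document}
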